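\documentclass[10pt, twoside]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{A Duality-Free Proof of the RSP Characterization of
Unique Least $\ell_1$-Norm Solutions to Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A solution of a real linear system is its unique least $\ell_1$-norm
solution exactly when the range space property (RSP) holds at it and
the columns on its support are linearly independent. The difficult
part of this theorem is the necessity of the RSP, which has been
derived from strict complementarity, strong duality, separation, or
subdifferential calculus. We give a proof of a few lines that uses
none of these. The vector required by the RSP is the gradient of one
explicit smooth function at its minimizer over the null space of the
matrix, and the strict inequalities are read off from the formula for
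this gradient. No assumption on the matrix is needed. Zhao's criteria
for the equivalence of $\ell_0$- and $\ell_1$-minimization and for
uniform recovery are then deduced.
\end{abstract}

\section{Introduction}

Let $A$ be a real $m\times n$ matrix and let $b\in R^m.$ A basic task
in sparse signal processing is $\ell_0$-minimization,
$$ \min\{\|x\|_0: Ax=b\}, $$
where $\|x\|_0$ counts the nonzero entries of $x.$ Since this task is
NP-hard \cite{N95}, one often solves instead the
$\ell_1$-minimization problem \cite{CDS98}
$$ \min\{\|x\|_1: Ax=b\}. $$
A vector is certain to be returned by the second problem only if it
is the unique minimizer. Such vectors are described by the following
property, whose name is taken from Zhao \cite{Z13}.

\textbf{Definition 1.1.} \emph{The range space property (RSP) holds
at $x\in R^n$ if some $\eta$ in the range space of $A^T$ satisfies
\begin{equation}\label{rsp}
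\eta_i=\mathrm{sign}(x_i) \textrm{ if } x_i\neq 0, \qquad
|\eta_i|<1 \textrm{ if } x_i=0.
\end{equation}}

The main theorem of \cite{Z13} (Theorem 2.10 there) says that \emph{a
solution $x$ of $Ax=b$ is the only one of least $\ell_1$-norm
precisely when the RSP holds at $x$ and the columns of $A$ on the
support of $x$ are linearly independent.} Sufficiency is due to Fuchs
\cite{F04}, and Tropp \cite{T05} gave a direct proof of it. The
necessity of linear independence is also easy. The work lies in
producing $\eta,$ with its \emph{strict} inequalities, from
uniqueness.

This has been done in several ways. Early forms of the result appear
in \cite{CRT06} (by separation, for partial Fourier matrices), in
\cite{P07} (through polytopes) and in \cite{GHS11} (in Hilbert
space). Zhao \cite{Z13} passes through three auxiliary linear
programs and applies the strict complementarity theorem. Zhang, Yin
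and Cheng \cite{ZYC15} use strong duality twice, first to obtain a
dual solution and then to perturb it. Foucart and Rauhut
\cite[Sec.~4.4]{FR13} and J{\o}rgensen, Kruschel and Lorenz
\cite{JKL15} derive an inequality on the null space of $A$ and then
dualize an auxiliary convex program. Gilbert's short proof \cite{G17}
uses the fact that a point is the unique minimizer of a polyhedral
convex function if and only if $0$ is interior to the subdifferential
there, followed by the calculus of subdifferentials and relative
interiors. Mousavi and Shen \cite{MS19} use a theorem of the
alternative, which they obtain from strong duality. In these proofs,
$\eta$ is supplied by an existence theorem of convex analysis or
linear programming.

Here we obtain $\eta$ by differentiating. We keep the linear part of
the $\ell_1$-norm on the support of $x,$ replace $|t|$ by
$\sqrt{1+t^2}$ in the other coordinates, and minimize over the null
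space of $A.$ The derivative of $\sqrt{1+t^2}$ lies strictly between
$-1$ and $1,$ so \emph{every} gradient of the resulting function
satisfies (\ref{rsp}). The gradient at a minimizer also lies in the
range space of $A^T.$ The proof needs only three facts: a continuous
function attains its minimum on a nonempty compact set, a derivative
vanishes at an interior minimum, and the range space of $A^T$ is the
orthogonal complement of the null space of $A.$

The device of finding a dual vector by minimizing a smooth function
is not ours. Borwein and Lewis \cite[Sec.~2.2]{BL00} use it, with
sums of exponentials, for the theorems of Gordan and Stiemke, and
Rogers \cite{R94} uses it to construct equivalent martingale
measures. The function $\sqrt{1+t^2}$ is a standard smooth substitute
for $|t|.$ Our contribution is the proof of Theorem 2.1 below, which
we have not seen elsewhere. The remaining steps are known, and are
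proved here so that nothing rests on a citation.

Section 2 contains the whole proof of the main theorem. Sections 3
and 4 deduce the other principal results of \cite{Z13}.

\emph{Notation.} We write $\mathcal{N}(A)$ for the null space of $A$
and $\mathcal{R}(A^T)=\mathcal{N}(A)^\perp$ for the range space of
$A^T.$ The support of $x$ is $\mathrm{Supp}(x)=\{i:x_i\neq0\},$ and
$A_S$ consists of the columns of $A$ indexed by $S.$ Empty sums are
zero, and $A_\emptyset$ counts as having full column rank. The size
and rank of $A$ are arbitrary.

\section{Unique least $\ell_1$-norm solutions}

Fix a solution $x$ of $Ax=b,$ put $S=\mathrm{Supp}(x),$ and define
$$ g(u)=\sum_{i\in S}\mathrm{sign}(x_i)\,u_i+\sum_{i\notin S}|u_i|. $$
For any $u\in R^n$ and all small enough $t>0,$ the vectors $x+tu$ and
$x$ have the same signs on $S,$ so that
$\|x+tu\|_1=\|x\|_1+t\,g(u).$ Hence, if $x$ is the unique least
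$\ell_1$-norm solution, then
\begin{equation}\label{pos}
g(u)>0 \quad\textrm{for all nonzero } u\in\mathcal{N}(A).
\end{equation}
This is the null space inequality used in \cite{FR13,JKL15}.

\subsection{Necessity of the range space property}

\textbf{Theorem 2.1.} \emph{The RSP holds at $x$ whenever $x$ is the
unique least $\ell_1$-norm solution of $Ax=b.$}

\emph{Proof.} Consider the smooth function
$$ f(u)=\sum_{i\in S}\mathrm{sign}(x_i)\,u_i
        +\sum_{i\notin S}\sqrt{1+u_i^2}. $$
By (\ref{pos}) and compactness, there is $c>0$ such that $g\geq c$ on
the unit sphere of $\mathcal{N}(A).$ As $g$ is positively
homogeneous,
$$ f(u)\geq g(u)\geq c\|u\|_2 \quad\textrm{for all }
   u\in\mathcal{N}(A). $$
Thus $\{u\in\mathcal{N}(A): f(u)\leq f(0)\}$ is compact, and $f$
attains its minimum over $\mathcal{N}(A)$ at some point $v.$ The
derivative of $f$ at $v$ vanishes along every direction in
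$\mathcal{N}(A),$ so
$\eta=\nabla f(v)\in\mathcal{N}(A)^\perp=\mathcal{R}(A^T).$ Finally,
$\eta_i=\mathrm{sign}(x_i)$ for $i\in S,$ and
$$ |\eta_i|=\frac{|v_i|}{\sqrt{1+v_i^2}}<1
   \quad\textrm{for } i\notin S. \qquad\Box $$

\subsection{Necessity of full column rank}

\textbf{Theorem 2.2.} \emph{The matrix $A_S$ has full column rank
whenever $x$ is the unique least $\ell_1$-norm solution of $Ax=b.$}

\emph{Proof.} Otherwise some nonzero $u\in\mathcal{N}(A)$ vanishes
outside $S.$ Then $g(u)+g(-u)=0,$ contrary to (\ref{pos}). ~~$\Box$

The rank condition in \cite[Theorems 2.7 and 2.8]{Z13} concerns $A_S$
with its columns reordered and one row appended, so it follows as
well.

\subsection{The full characterization}

Adding the usual sufficiency argument (see \cite{T05,ZYC15}) gives
the main theorem.

\textbf{Theorem 2.3} (\cite[Theorem 2.10]{Z13}). \emph{Let $Ax=b$ and
$S=\mathrm{Supp}(x).$ The following are equivalent:}

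(i) \emph{$\|z\|_1>\|x\|_1$ for every $z\neq x$ with $Az=b.$}

(ii) \emph{The RSP holds at $x,$ and $A_S$ has full column rank.}

\emph{Proof.} Theorems 2.1 and 2.2 show that (i) implies (ii). Assume
(ii), take $\eta\in\mathcal{R}(A^T)$ satisfying (\ref{rsp}), and let
$Az=b$ with $z\neq x.$ Since $A_S$ has full column rank, $z_j\neq0$
for some $j\notin S.$ Now $|z_i|\geq\eta_iz_i$ for all $i,$ strictly
for $i=j,$ and $\eta$ is orthogonal to $z-x\in\mathcal{N}(A).$
Therefore
$$ \|z\|_1>\eta^Tz=\eta^Tx=\|x\|_1. \qquad\Box $$

The proof is complete, and it is easy to say what has been saved. The
usual optimality condition for $\ell_1$-minimization gives only
$|\eta_i|\leq1$ outside $S.$ A proof by duality must therefore
perturb $\eta,$ or first build a margin into an auxiliary problem, or
invoke a stronger theorem that already contains the strictness. Even
a direct appeal to the Hahn--Banach theorem needs a compactness step
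like ours, to show that the functional being extended has norm less
than one. In Theorem 2.1 the compactness step is followed only by one
differentiation. There is no dual problem, no extension theorem, no
case distinction, and no smoothing parameter to send to zero.

\section{Equivalence of $\ell_0$- and $\ell_1$-minimization}

Following \cite{Z13}, call the two problems \emph{equivalent} if one
of the sparsest solutions of $Ax=b$ is the unique least $\ell_1$-norm
solution. At a sparsest solution the rank condition is automatic, so
the RSP alone decides the matter.

\textbf{Theorem 3.1} (\cite[Theorem 3.3]{Z13}). \emph{A sparsest
solution $x$ of $Ax=b$ is the unique least $\ell_1$-norm solution
exactly when the RSP holds at $x.$}

\emph{Proof.} Suppose that $u\in\mathcal{N}(A)$ vanishes outside
$S=\mathrm{Supp}(x)$ and that $u_j\neq0.$ Then $x-(x_j/u_j)u$ is a
sparser solution, which is impossible. So $A_S$ has full column rank,
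and Theorem 2.3 applies. ~~$\Box$

We illustrate the construction of Section 2 on \cite[Example
3.4]{Z13}, with a repeated row removed.

\textbf{Example 3.2.} Let
$$ A=\left(\begin{array}{rrrr} 1&0&-2&5\\ 0&1&4&-9\end{array}\right),
\quad b=\left(\begin{array}{r}1\\-1\end{array}\right), $$
and take the sparsest solution $x=(4/9,0,0,1/9)^T.$ On
$\mathcal{N}(A)$ the coordinates $u_2,u_3$ are free and
$u_1+u_4=(-4u_2+2u_3)/9,$ so
$$ f(u)=\sqrt{1+u_2^2}-\tfrac49u_2+\sqrt{1+u_3^2}+\tfrac29u_3. $$
The minimizer has $v_2=4/\sqrt{65}$ and $v_3=-2/\sqrt{77}.$ Its
gradient $\nabla f(v)=(1,4/9,-2/9,1)^T$ equals $A^T(1,4/9)^T,$ which
confirms the RSP at $x.$

\section{Compressed sensing: recovery of sparse vectors}

Say that $x$ is \emph{exactly recovered} if it is the unique
minimizer of $\|z\|_1$ subject to $Az=Ax.$ The RSP at $x$ depends
only on the sign pattern of $x.$ Hence the matrix properties that
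\cite{Z13} defines through pairs of disjoint index sets can be stated
in terms of vectors, as we do below.

\subsection{Uniform recovery}

\textbf{Definition 4.1.} \emph{$A^T$ has the RSP of order $K$ if the
RSP holds at every $x$ with $\|x\|_0\leq K.$}

\textbf{Theorem 4.2} (\cite[Theorem 4.2]{Z13}). (i) \emph{Under the
RSP of order $K,$ every set of at most $K$ columns of $A$ is linearly
independent.} (ii) \emph{The RSP of order $K$ is equivalent to the
exact recovery of all $x$ with $\|x\|_0\leq K.$}

\emph{Proof.} (i) Let $u\in\mathcal{N}(A)$ with $\|u\|_0\leq K.$ The
RSP at $u$ gives $\eta\in\mathcal{R}(A^T)$ with
$\|u\|_1=\eta^Tu=0,$ so $u=0.$

(ii) Under the RSP of order $K,$ part (i) and Theorem 2.3 show that
each such $x$ is exactly recovered. The converse is Theorem 2.1.
~~$\Box$

\subsection{Recovery on independent supports}

\textbf{Definition 4.3.} \emph{Let $X_K$ be the set of all $x$ such
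that $\|x\|_0\leq K$ and $A_{\mathrm{Supp}(x)}$ has full column rank.
$A^T$ has the Weak-RSP of order $K$ if $A$ has $K$ linearly
independent columns and the RSP holds at every $x\in X_K.$}

\textbf{Theorem 4.4} (cf.\ \cite[Theorem 4.8]{Z13}). \emph{$A^T$ has
the Weak-RSP of order $K$ if and only if $K\leq\mathrm{rank}(A)$ and
every $x\in X_K$ is exactly recovered. In that case $K\leq m.$}

\emph{Proof.} The matrix $A$ has $K$ linearly independent columns if
and only if $K\leq\mathrm{rank}(A),$ and $\mathrm{rank}(A)\leq m.$ By
Theorem 2.3, a vector in $X_K$ is exactly recovered if and only if
the RSP holds at it. ~~$\Box$

The condition $K\leq\mathrm{rank}(A)$ is not written in \cite[Theorem
4.8(ii)]{Z13}. It is automatic when $A$ has full row rank and
$K\leq m,$ but it cannot be dropped in general. For $A=(1~~0)$ and
$K=2,$ every vector in $X_2$ is exactly recovered, although the two
columns of $A$ are dependent.

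\section{Conclusions}

Uniqueness of a least $\ell_1$-norm solution forces one explicit
smooth function to have a minimizer on $\mathcal{N}(A),$ and the
gradient there is the vector required by the RSP. With this
observation, the characterization of uniqueness and the recovery
criteria built on it need only elementary calculus and linear
algebra.

\end{document}
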